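\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,bookmarks=false]{hyperref}

\newcommand{\fun}{\mathrm{fun}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CellSpace}{\rule{0pt}{14pt}\rule[-9pt]{0pt}{3pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Bounds on Functionality of Random Graphs -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Functionality} ($\fun$) measures how many vertices are needed to
determine the neighborhood of another vertex. Dvořák et al. bounded the
functionality of the random graph $G(n,p)$ for all $p$. The hard part of their
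result says that every induced subgraph has a distinguishing set of size
$O(\frac1p\ln n)$. We prove this by counting copies of a single configuration,
which we call a twin chain. The other bounds are equally elementary, and the
whole proof takes less than two pages.

Further, we give a short proof, for $\frac{\ln n}{n}\le p\le\frac12$, of the
later theorem of Sylvester, Zamaraev and Zhukovskii that determines
$\fun(G(n,p))$ up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Let $v$ be a vertex of a graph $G$ and let $U\subseteq V(G)\setminus\{v\}$.
We say that $v$ is a \emph{function} of $U$ if any two vertices outside
$U\cup\{v\}$ with the same neighbors in $U$ are either both adjacent or both
non-adjacent to $v$. This property is kept when $U$ is enlarged. We write
$\fun_G(v)$ for the least size of such a set $U$, and the \emph{functionality}
of $G$ is
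\[
\fun(G)=\max_{H}\min_{v\in V(H)}\fun_H(v),
\]
where $H$ ranges over the non-empty induced subgraphs of $G$. The parameter was
defined by Alecu et al.~\cite{AAL}, following work of Atminas et
al.~\cite{ACLZ} on implicit representations of graphs.

There are two easy ways to bound it from above. First, a vertex is a function of
its neighbors, so $\fun(G)$ is at most the maximum degree $\Delta(G)$. Second,
call $D\subseteq V(H)$ a \emph{distinguishing set} of $H$ if no two vertices of
$H$ outside $D$ have the same neighbors in $D$. Then
$\min_v\fun_H(v)\le|D|$: every vertex outside $D$ is a function of $D$, and the
case $D=V(H)$ is trivial.

Dvořák, Folwarczný, Opler, Pudlák, Šámal and Vu~\cite{DFOPSV} proved lower and
upper bounds on $\fun(G(n,p))$ that match up to a constant factor when $p$ and
$1-p$ are at least $n^{-1/2+\varepsilon}$. Sylvester, Zamaraev and
Zhukovskii~\cite{SZZ} found a much shorter argument for the upper bound
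$O(\frac1p\ln n)$. With considerably more work, they also closed the remaining
gaps.

\subsection{Our Results}

We give a new proof of the main result of~\cite{DFOPSV}, that is, of Theorems~1
and~2 and Corollary~4 there. Complementation does not change functionality, so
we assume $0<p\le\frac12$. An event holds \emph{almost surely} (a.s.) if its
probability is $1-o(1)$. Throughout, $n$ is large, all estimates are uniform
in~$p$, and
\[
w=\frac{p^2n}{\ln n}.
\]

\begin{restatable}{theorem}{LowerBound}
\label{thm:Lower}
If $\frac{\ln n}{n}\le p\le\frac12$, then almost surely
$\fun\bigl(G(n,p)\bigr)\ge\frac{1}{8p}\ln(1+w)$.
\end{restatable}

\begin{restatable}{theorem}{UpperBound}
\label{thm:Upper}
If $0<p\le\frac12$ and $n\ge21$, then with probability at least $1-n^{-4}$,
each induced subgraph of $G(n,p)$ contains a distinguishing set with at most
$\frac5p\ln n$ vertices.
\end{restatable}

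Together with the usual estimate of the maximum degree, these theorems give all
the bounds of~\cite{DFOPSV}, with explicit constants.

\begin{corollary}
\label{cor:Table}
Fix $0<\varepsilon<\frac12$. Almost surely, $\fun\bigl(G(n,p)\bigr)$ obeys the
following bounds.
\begin{center}
\upshape
\begin{tabular}{c|c|c}
$p$ & Lower Bound & Upper Bound\\ \hline
$\left[n^{-1/2+\varepsilon},\frac12\right]$ & $\frac{\varepsilon}{8p}\ln n$ & $\frac5p\ln n$\CellSpace\\ \hline
$\left[n^{-1/2},n^{-1/2+\varepsilon}\right]$ & $\frac{1}{16p\ln n}$ & $\frac5p\ln n$\CellSpace\\ \hline
$\left[\frac{\ln n}{n},n^{-1/2}\right]$ & $\frac{pn}{16\ln n}$ & $\max\{2pn,\,12\ln n\}$\CellSpace\\ \hline
$\left(0,\frac{\ln n}{n}\right]$ & --- & $12\ln n$\CellSpace
\end{tabular}
\end{center}
\end{corollary}

Section~\ref{sec:Random} contains the complete proofs of these three
statements. Section~\ref{sec:Tight} is a supplement on which they do not depend.
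There we reprove the tight bounds of~\cite{SZZ} in the range of
Theorem~\ref{thm:Lower}. (The theorem in~\cite{SZZ} also covers
$\Omega(\frac1n)\le p<\frac{\ln n}{n}$, which we do not treat.) Its two regimes
can be written as one using
\[
h(w)=\int_0^w\ln\Bigl(1+\frac1x\Bigr)\,dx=\ln(1+w)+w\ln\Bigl(1+\frac1w\Bigr),
\]
which has order $w\ln(e/w)$ for $w\le1$ and order $\ln(ew)$ for $w\ge1$.

\begin{theorem}[Sylvester, Zamaraev and Zhukovskii~\cite{SZZ}]
\label{thm:Tight}
If $\frac{\ln n}{n}\le p\le\frac12$, then almost surely
$\fun\bigl(G(n,p)\bigr)=\Theta\bigl(h(w)/p\bigr)$.
\end{theorem}

\paragraph*{Technique for the Random Graphs}
The difficulty in Theorem~\ref{thm:Upper} is that there are $2^n$ induced
subgraphs. In~\cite{DFOPSV}, it is overcome by a union bound over all of them.
The required probability estimate uses a three-part splitting, Poisson
approximation and entropy inequalities. The simplest earlier proof we know
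of~\cite[Section~3]{SZZ} avoids this union bound. It shows that every set of
$\lfloor\frac3p\ln n\rfloor$ vertices fails to identify at most $\frac7p\ln n$
other vertices. This is done by exposing the vertices one at a time, dominating
the number of repeated neighborhoods by a binomial variable, and applying a
Chernoff bound. The set is then repaired by adding the unidentified vertices.

Like~\cite{SZZ}, we use a property that is inherited by induced subgraphs, but we
need no initial set, no repair step and no tail estimate. We start from the empty
set, and as long as two vertices are not distinguished, we add \emph{these two
vertices} to the set. The result is distinguishing by construction. It is also
small, because a long run of this process is a configuration that does not occur
in $G(n,p)$ at all. Our model is a folklore argument: a maximal independent set
is dominating, and the first moment bounds the size of independent sets.

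For Theorem~\ref{thm:Lower} we claim no new idea. Both~\cite{DFOPSV}
and~\cite{SZZ} look for a neighbor and a non-neighbor of $v$ with no neighbors in
$U$. We compute the probability of finding them directly, as in the classical
proof of extension properties (see, e.g.,~\cite{KPSV}). This removes the Chernoff
bound and the Lambert function used in~\cite{DFOPSV}.

For Theorem~\ref{thm:Tight} we keep two ideas of~\cite{SZZ}: to pass to a
subgraph in the lower bound, and to dominate a neighborhood five times in the
upper bound. There, the dominating sets come from a theorem on random bipartite
graphs, an amplification of its success probability, and a union bound over
induced subgraphs. We replace these three steps by one property of the whole
graph (Lemma~\ref{lem:Properties}(iii)) and a deterministic greedy cover, in the
spirit of~\cite{Lovasz}, run on several neighborhoods at once.

\section{Functionality of Random Graphs}
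\label{sec:Random}

From now on, $G=G(n,p)$. We use that $e^{-2p}\le1-p\le e^{-p}$ for
$p\le\frac12$.

\subsection{Lower Bound}

The following observation is needed only when the claimed bound is less than~$1$.

\begin{observation}
\label{obs:One}
If $\frac{\ln n}{n}\le p=o(1)$, then a.s.\ $\fun(G)\ge1$.
\end{observation}

\begin{proof}
Split the vertices into two halves and expose the edges inside them. Almost
surely we can pick an edge in each half. With probability $(1-p)^4=1-o(1)$, these
two edges form an induced matching. Each vertex of this matching has a neighbor
and a non-neighbor in it, so it is not a function of the empty set.
\end{proof}

\LowerBound*

\begin{proof}
Let $k=\lfloor\frac1{8p}\ln(1+w)\rfloor$. We show that a.s.\ $\fun(G)>k$. If
$k=0$, then $w<e^4$, so $p=o(1)$ and Observation~\ref{obs:One} applies. Let
$k\ge1$, and note that $k\le\frac{w}{8p}\le\frac n{16}$.

Fix a vertex $v$ and a set $U$ of $k$ other vertices. Call a remaining vertex
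\emph{free} if it has no neighbor in $U$. If $v$ is a function of $U$, then it
has no free neighbor or no free non-neighbor. There are at least $n/2$ remaining
vertices. Independently of the others, each is a free neighbor with probability
$q=p(1-p)^k$ and a free non-neighbor with probability $(1-p)^{k+1}\ge q$. Hence
$v$ is a function of $U$ with probability at most $2e^{-qn/2}$.

The choice of $k$ gives
$w\ge e^{8pk}-1\ge e^{2pk}(e^{6pk}-1)\ge6pk\,e^{2pk}$, and so
\[
\frac{qn}{2}\ge\frac{pn}{2}\,e^{-2pk}=\frac{w\ln n}{2p}\,e^{-2pk}\ge3k\ln n.
\]
Thus, some vertex of $G$ is a function of $k$ others with probability at most
$n^{k+1}\cdot2n^{-3k}\le2/n$.
\end{proof}

\subsection{Upper Bound}

A \emph{twin chain} of length $t\ge0$ is a sequence of distinct vertices
$u_1,v_1,\dots,u_t,v_t$ such that, for every $i$, the vertices $u_i$ and $v_i$
have the same neighbors among $u_1,v_1,\dots,u_{i-1},v_{i-1}$.

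\UpperBound*

\begin{proof}
In any induced subgraph, the vertex set $D$ of a longest twin chain is
distinguishing, since two vertices outside $D$ with the same neighbors in $D$
would extend the chain. This chain is also a twin chain of $G$, so it suffices to
bound the length of twin chains in $G$.

A fixed sequence of $2t$ distinct vertices is a twin chain when, for each $i$,
each of the $2(i-1)$ vertices before $u_i$ is adjacent to both or neither of
$u_i,v_i$. These $t(t-1)$ conditions depend on disjoint sets of potential edges,
and each holds with probability $p^2+(1-p)^2\le1-p$. For
$t=\lceil(2\ln n+1)/p\rceil+1$, the expected number of twin chains of length $t$
is therefore at most
\[
n^{2t}(1-p)^{t(t-1)}\le\bigl(n^2e^{-p(t-1)}\bigr)^t\le e^{-t}\le n^{-4}.
\]
If there is none, then $|D|\le2(t-1)\le(4\ln n+3)/p\le\frac5p\ln n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Table}]
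The lower bounds follow from Theorem~\ref{thm:Lower}. In the first row,
$w\ge n^\varepsilon$. In the next two rows, use
$\ln(1+w)\ge\frac12\min\{w,1\}$ with $w\ge1/\ln n$ and $w\le1$, respectively.

The first two upper bounds follow from Theorem~\ref{thm:Upper}. For the other
two, a binomial variable $X$ with mean at most $\mu$ satisfies
\begin{equation}
\label{eq:Tail}
\Pr[X\ge2\mu]\le\E[2^X]\cdot4^{-\mu}\le(e/4)^\mu .
\end{equation}
For $\mu=\max\{pn,6\ln n\}$ this is at most $n^{-2}$, so a.s.\
$\fun(G)\le\Delta(G)\le2\mu$.
\end{proof}

This completes the proof of the main result of~\cite{DFOPSV}.

\section{Tight Bounds}
\label{sec:Tight}

In this section we prove Theorem~\ref{thm:Tight}. Note that $h$ is concave,
$h(0)=0$, and $\ln(1+w)\le h(w)\le\ln(1+w)+1$.

\subsection{Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Tight}]
If $w\ge1$, then $h(w)\le3\ln(1+w)$ and Theorem~\ref{thm:Lower} suffices. Let
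$w<1$ and $\ell=\ln(e/w)$, so that $h(w)\le2w\ell$ and $\ell\le\ln n$. Set
\[
k=\Bigl\lfloor\frac{w\ell}{24p}\Bigr\rfloor
 =\Bigl\lfloor\frac{pn\ell}{24\ln n}\Bigr\rfloor\le\frac{pn}{24}.
\]
It is enough to show that a.s.\ $\fun(G)\ge\max\{k,1\}$. By
Observation~\ref{obs:One}, we may assume $k\ge1$.

Fix a vertex $v$ and a set $T$ of $k$ other vertices. Each remaining vertex is
adjacent both to $v$ and to some vertex of $T$ with probability at most $kp^2$,
independently. The probability that at least $b=\lceil pn/4\rceil$ vertices do so
is at most
\[
\binom nb(kp^2)^b\le(4ekp)^b\le e^{-\ell b/2}\le n^{-3k},
\]
where we used $4ekp\le\frac{e^2}{6}\ell e^{-\ell}\le e^{-\ell/2}$. Almost surely,
this happens for none of the at most $n^{k+1}$ choices of $v$ and $T$.

By Chebyshev's inequality, $G$ a.s.\ has at least $pn^2/3$ edges. Repeatedly
deleting vertices of degree less than $pn/3$ then leaves a non-empty induced
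subgraph $H$ of minimum degree at least $pn/3>k+b-1$. Thus, for each $v\in V(H)$
and each set $T\not\ni v$ with $|T|\le k$, some neighbor of $v$ in $H$ lies
outside $T$ and has no neighbor in $T$.

Let $v\in V(H)$ and $U\subseteq V(H)\setminus\{v\}$ with $|U|<k$. Apply the last
statement to $v$ and $U$ to get a vertex $x$, and then to $x$ and $U\cup\{v\}$ to
get a vertex $y$. Neither $x$ nor $y$ has a neighbor in $U$, and only $x$ is
adjacent to $v$. Hence $v$ is not a function of $U$ in $H$, and $\fun(G)\ge k$.
\end{proof}

\subsection{Upper Bound}

If $p\ge n^{-0.49}$, then $h(w)=\Omega(\ln n)$ and Theorem~\ref{thm:Upper}
suffices. If $p\le n^{-0.51}$, then $h(w)/p\ge w\ln(1/w)/p\ge0.02\,pn$, while
a.s.\ $\fun(G)\le12pn$ by Corollary~\ref{cor:Table}. So assume
$n^{-0.51}\le p\le n^{-0.49}$ and set
\[
k=\Bigl\lceil\frac{1000\,h(w)}{p}\Bigr\rceil,\qquad
m=\lceil n^{0.2}\rceil,\qquad
r(a)=\frac{\ln n}{100\ln\bigl(1+\frac{\ln n}{ap}\bigr)}\quad(a>0).
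\]
The function $r$ is increasing. Since $\frac12\min\{w,1\}\le h(w)=O(\ln n)$, we
have $n^{0.48}\le k\le n^{0.52}$ and $kp^2\le n^{-0.48}$.

\begin{lemma}
\label{lem:Binomial}
Let $X$ be binomial with parameters $a\ge n^{0.45}$ and $p$. Then
$\Pr[X\ge r(a)]\ge n^{-0.1}$.
\end{lemma}

\begin{proof}
Let $\mu=ap\ge n^{-0.06}$ and $\lambda=\mu/\ln n$. Suppose
$\lambda\ge\frac1{100}$. As $\lambda\ln(1+1/\lambda)$ is increasing,
$r(a)\le\mu/\ln101\le\mu/2$, and Chebyshev's inequality gives
$\Pr[X<\mu/2]\le4/\mu=o(1)$. Otherwise $j=\lceil r(a)\rceil\le\ln n$, and
\begin{align*}
\Pr[X=j]&\ge\Bigl(\frac\mu j\Bigr)^je^{-2\mu}\ge\lambda^jn^{-0.02}\\
&\ge\Bigl(1+\frac1\lambda\Bigr)^{-r(a)-1}n^{-0.02}
=\frac{n^{-0.03}}{1+1/\lambda}\ge n^{-0.1}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:Properties}
Almost surely, $G$ has the following properties.
\begin{enumerate}
\item[(i)] $\Delta(G)\le2pn$, and any two vertices have at most $n^{0.03}$ common
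neighbors.
\item[(ii)] If $|U|\le k$, then there are no $3k$ disjoint pairs of vertices
outside $U$ such that each pair has at least five common neighbors in $U$.
\item[(iii)] Let $A_1,\dots,A_m,Z$ be disjoint vertex sets with
$n^{0.45}\le|A_i|\le2pn$ and $|Z|=\lceil n^{0.8}\rceil$. Then for some $i$, some
vertex of $Z$ has at least $r(|A_i|)$ neighbors in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) follows from~\eqref{eq:Tail} with $\mu=pn$ and $\mu=n^{0.03}/2$.

For (ii), a fixed pair has five common neighbors in $U$ with probability at most
$(kp^2)^5\le n^{-2.4}$, independently for disjoint pairs outside $U$. The
expected number of violations is at most $n^k(n^2\cdot n^{-2.4})^{3k}=o(1)$.

For (iii), write $s=|Z|$. There are at most $n^{2pnm+s}\le n^{2s}$ choices of the
sets. By Lemma~\ref{lem:Binomial} and independence, each choice is a violation
with probability at most $(1-n^{-0.1})^{ms}\le\exp(-n^{0.1}s)$.
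\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Tight}]
We show that (i)--(iii) imply $\fun(G)\le8k$. Let $H$ be an induced subgraph of
$G$. All neighborhoods $N(\cdot)$ below are taken in $H$. We may assume that all
degrees in $H$ exceed $k$. Then at least $k^2$ paths with two edges start at any
given vertex, so (i) gives $|V(H)|\ge k^2/n^{0.03}\ge n^{0.93}$.

Choose distinct $v_1,\dots,v_m\in V(H)$, and let $B_i$ consist of the neighbors
of $v_i$ adjacent to no other $v_j$. The sets $B_i$ are disjoint, and
$|N(v_i)\setminus B_i|\le mn^{0.03}\le n^{0.45}$ by~(i).

We grow sets $U_1,\dots,U_m$, initially empty. At each moment, $A_i$ denotes the
set of vertices of $B_i$ with fewer than five neighbors in $U_i$. While all $A_i$
have size at least $n^{0.45}$, we pick an index $i$ and a vertex $z\in V(H)$
outside $\bigcup_j(A_j\cup U_j\cup\{v_j\})$ with at least $r(|A_i|)$ neighbors in
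$A_i$, and we add $z$ to $U_i$. As long as all $|U_j|\le k$, only
$m(2pn+k+1)=o(n^{0.93})$ vertices are excluded, so such a choice exists by~(iii).

To see that $|U_i|$ never exceeds $k$, consider
\[
\varphi_i=\frac15\sum_{x\in A_i}\bigl(5-|N(x)\cap U_i|\bigr)\le|A_i|\le2pn.
\]
Adding $z$ to $U_i$ lowers $\varphi_i$ by at least
$r(|A_i|)/5\ge r(\varphi_i)/5$. As $r$ is increasing, this lowers the
non-negative quantity $\int_0^{\varphi_i}5\,da/r(a)$ by at least~$1$. Its initial
value is at most
\[
\int_0^{2pn}\frac{5\,da}{r(a)}=\frac{500}{p}\,h(2w)\le\frac{1000}{p}\,h(w)\le k.
\]
So the process stops, and then $|U_i|\le k$ and $|A_i|<n^{0.45}$ for some $i$.

Take a maximal family of disjoint pairs in $V(H)\setminus(U_i\cup\{v_i\})$, each
with at least five common neighbors in $U_i$, and let $M$ be its union. By (ii),
$|M|\le6k$. Hence
\[
U=U_i\cup M\cup A_i\cup\bigl(N(v_i)\setminus B_i\bigr)
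\]
has at most $8k$ vertices, and $v_i\notin U$. Suppose that distinct
$x,y\in V(H)\setminus(U\cup\{v_i\})$ have the same neighbors in $U$ and that $x$
is adjacent to $v_i$. Then $x\in B_i\setminus A_i$, so $x$ has at least five
neighbors in $U_i$, all shared with $y$. This contradicts the maximality of the
family. Therefore $v_i$ is a function of $U$ in $H$.
\end{proof}

\section{Open Questions}

Our proofs do not identify the leading constants. For $p=\frac12$, the count of
twin chains gives distinguishing sets of size $(4+o(1))\log_2n$ in all induced
subgraphs, while $(1-o(1))\log_2n$ vertices are needed by the pigeonhole
principle.

\begin{question}
What is the infimum of the constants $c$ such that a.s.\ all induced subgraphs of
$G(n,\frac12)$ have distinguishing sets of size at most $c\log_2n$?
\end{question}

\end{document}
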